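\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\fg}{{\mathfrak g}}
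\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\aut}{{\mathfrak{aut}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NE}{NE}

\title[Degenerations with isolated singularities]{Classification of polarized degenerations of rational homogeneous spaces with isolated singularities and application to nodal degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the work of Hwang and Mok, a rational homogeneous space $S$ of Picard number 1 has, with one exception, no nonsingular projective limit other than itself. It does have singular limits, such as the cones over its hyperplane sections. For the projective plane, B\u{a}descu asked whether cones account for all normal limits.

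We answer the corresponding question for the limits of $(S,\sO(1))$ with isolated singularities, for every $S$ other than $\OG(\ell-1,2\ell+1)$ and $F_4/P_3$. A singular limit is a cone over a nonsingular limit of hyperplane sections of $S$, unless it is a nodal hyperplane section of $\Gr(2,2\ell)$ or of the Cayley plane. As an application, we determine which of these spaces can acquire isolated complete intersection singularities. In particular, $\Gr(2,4)$ is the only Grassmannian of dimension at least 3 with a nodal degeneration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\C$. Let $S=G/P$ be a rational homogeneous space of Picard number 1, where $G$ is the identity component of $\Aut(S)$. Small deformations of $S$ are trivial, so a family of varieties with general fiber $S$ can be non-trivial only because of its special fibers. When these are nonsingular, we have the following theorem of Hwang and Mok (\cite{HM98}, \cite{HM02}, \cite{HM04}, \cite{HM05}). The exception was found by Pasquier and Perrin \cite{PP}.

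\begin{theorem}\label{t.HM}
Let $\sX\to\Delta$ be a smooth projective morphism onto a curve whose general fiber is $S$. If $S$ is not the orthogonal Grassmannian $\OG(2,7)$, then every fiber is isomorphic to $S$.
\end{theorem}

One singular point is enough to destroy this rigidity, because $S$ degenerates to the cone over any of its nonsingular hypersurface sections. B\u{a}descu (\cite{Ba}, (4.8.2)) asked whether all normal degenerations of $\BP^2$ arise in this way. They do not (\cite{Ma}, \cite{HaP}), and their classification is still being pursued \cite{CU}. For recent work on degenerations of $\BP^n$, see \cite{HoP} and \cite{DLT}. In all the non-trivial degenerations of $\BP^n$, the limit of $\sO(1)$ fails to be a line bundle. This is a consequence of Fujita's theory of the $\Delta$-genus (\cite{Fj90}, Chapter I).

\begin{theorem}\label{t.Fujita}
Let $L$ be an ample line bundle on an $n$-dimensional projective variety $X$.
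\begin{enumerate}
\item If $L^n=1$ and $h^0(X,L)\geq n+1$, then $(X,L)\cong(\BP^n,\sO(1))$.
\item If $L^n=2$ and $h^0(X,L)\geq n+2$, then $L$ embeds $X$ as a hyperquadric.
\end{enumerate}
\end{theorem}

Call a degeneration of $S$ \emph{polarized} if the ample generator $\sO(1)$ of $\Pic(S)$ extends to an ample line bundle on the special fiber (cf. Definition \ref{d.deg}). For instance, flat limits of $S$ in its minimal embedding are polarized. By Theorem \ref{t.Fujita}, the answer to B\u{a}descu's question is positive for polarized degenerations of projective spaces and hyperquadrics. This argument depends on the vanishing of the $\Delta$-genus and says nothing about, say, a general Grassmannian. Our aim is to settle the question for polarized degenerations with isolated singularities, in the following form. We write $\IG(k,2\ell)$ for the symplectic Grassmannian and number simple roots as in Bourbaki.

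\medskip
\noindent{\bf Main Theorem.} {\it Let $S$ be a rational homogeneous space of Picard number 1 and of dimension $n\geq3$, different from $\OG(\ell-1,2\ell+1)$, $\ell\geq3$, and from $F_4/P_3$. Let $X$ be the central fiber of a polarized degeneration of $S$. If $X$ is normal and has at most isolated singularities, then it is one of the following:
\begin{enumerate}
\item[(A)] $S$ itself;
\item[(B)] the cone over a nonsingular polarized limit of hyperplane sections of $S$;
\item[(C1)] when $S=\IG(2,2\ell)$, $\ell\geq 3$, the hyperplane section of $\Gr(2,2\ell)$ defined by a skew form of corank 2;
\item[(C2)] when $S=F_4/P_4$, the section of the Cayley plane $\BO\BP^2\subset\BP^{26}$ by a general tangent hyperplane.
\end{enumerate}
Conversely, all these varieties occur.}
\medskip

In particular, $X$ has at most one singular point. The theorem covers all irreducible Hermitian symmetric spaces of dimension at least 3 and all $G/P$ of type $A$, $D$, $E$, and for these the only singular limits are cones. The varieties in (C1) and (C2) have one node and are not cones. The examples are described in Section \ref{s.ex}.

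Two restrictions should be kept in mind. We do not treat degenerations in which $\sO(1)$ extends only as a Weil divisor. Nor do we obtain a classification for the excluded spaces; for $\OG(2,7)$ the list must be longer, by \cite{PP}.

The first restriction is vacuous when the singularities are complete intersections. As an application, we prove in Corollary \ref{c.lci} that a space $S$ as in Main Theorem has a singular projective degeneration with isolated complete intersection singularities if and only if it is a hyperquadric, $\IG(2,2\ell)$ or $F_4/P_4$.

The proof of Main Theorem has two parts, according to whether the lines through a general point of $X$ meet the singular locus. If they do, then $X$ is dominated by a cone. We show in Section \ref{s.cone} that the Euler vector field of that cone, twisted by $\sO(-1)$, descends to $X$, and that this makes $X$ a cone. The key input is H\"oring's generic nefness theorem \cite{Ho}. The earlier results closest to Theorem \ref{t.cone} are the characterizations of cones by the tangent sheaf in \cite{Wa} and \cite{Ho}.

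If they do not, we show in Section \ref{s.vmrt} that $X$ has the same variety of minimal rational tangents (VMRT) as $S$. This step adapts the method of \cite{HM98} and \cite{HM02} to singular $X$. The proof is completed in Section \ref{s.proof} by counting vector fields. A non-trivial limit has more of them than $S$, while prolongation gives an upper bound. For a long root the two estimates are incompatible. For $F_4/P_4$ they agree, and results of Fu and Hwang \cite{FH} then identify a big open subset of $X$. For symplectic Grassmannians we use the local classification of Hwang and Li \cite{HL}.

\section{Polarized degenerations: basic properties}\label{s.basic}

\begin{definition}\label{d.deg}
Let $\Delta$ be a nonsingular algebraic curve with a base point $0$ and a local parameter $t$. We freely replace it by an \'etale neighborhood of $0$.
\begin{enumerate}
\item[(i)] A \emph{polarized degeneration} of $S$ is a flat projective morphism $\pi:\sX\to\Delta$ with a $\pi$-ample line bundle $\sL$ whose fibers $(X_t,L_t)$, $t\neq0$, are isomorphic to $(S,\sO(1))$. We write $(X,L)$ for the central fiber and $X^\circ$ for its nonsingular locus.
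\item[(ii)] A \emph{nonsingular polarized limit of hyperplane sections} of $S$ is the central fiber of a smooth projective family over $\Delta$ with a relatively ample line bundle, whose other fibers are hyperplane sections of $S$ polarized by $\sO(1)$.
\item[(iii)] For a polarized variety $(Y,L)$, put $R(Y)=\bigoplus_{m\geq0}H^0(Y,L^m)$. The \emph{cone} over $Y$ is $\Proj R(Y)[z]$, where $\deg z=1$. A \emph{line} on $Y$ is a rational curve of $L$-degree 1.
\end{enumerate}
\end{definition}

We denote by $\fg$ the Lie algebra of $G$ and by $r$ the index of $S$. In the rest of this section, $X$ is the central fiber of a polarized degeneration of $S$. We assume that it is normal with at most isolated singularities, and that $n\geq4$.

\begin{proposition}\label{p.basic}
The following hold.
\begin{enumerate}
\item[(i)] $\Cl(X)=\Z L$ and $K_X=-rL$.
\item[(ii)] $X^\circ$ is simply connected.
\item[(iii)] $H^0(X^\circ,\Omega^q)=0$ for $0<q<n-1$.
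\end{enumerate}
\end{proposition}

\begin{proof}
For large $m$, a general $H\in|mL|$ is nonsingular, lies in $X^\circ$, and moves in a smooth family of ample divisors $H_t\subset X_t$. Apply the Lefschetz theorem to $H_t\subset S$. It follows that $H$ is simply connected, that $\Pic(H)=\Z L|_H$ with $K_H=(m-r)L|_H$, and that $h^{q,0}(H)=0$ for $0<q<n-1$.

For a general very ample divisor on a normal projective variety of dimension at least 4, the restriction of divisor classes is an isomorphism (\cite{RS}, Theorem 1). This gives (i). The map $\pi_1(H)\to\pi_1(X^\circ)$ is surjective (\cite{GM}, Part II, 5.1), which gives (ii). A non-zero $q$-form with $q<n$ has non-zero restriction to a general $H$, which gives (iii).
\end{proof}

\begin{proposition}\label{p.jump}
If $X\not\cong S$, then $h^0(X,T_X)\geq\dim\fg+1$.
\end{proposition}

\begin{proof}
Let $T_{\sX}$ be the sheaf of all $\C$-derivations of $\sO_{\sX}$. Since $H^1(S,T_S)=0$, the locally free sheaf $\pi_*T_{\sX}$ has rank $\dim\fg+1$. For a section $v$ of it, $v(t)$ is a function on $\Delta$. If this function is non-zero at $0$, the flow of $v$ identifies $X$ with a nearby fiber. So every $v$ preserves the ideal $(t)$ and induces a derivation of $\sO_X$. If the induced derivation is zero, then $v/t$ is again a section of $T_{\sX}$. Thus the fiber of $\pi_*T_{\sX}$ at $0$ injects into $H^0(X,T_X)$.
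\end{proof}

The next lemma recovers $X$ from its vector fields. For nonsingular $X$, this argument is used in \cite{FH}, Propositions 7.4 and 8.5.

\begin{lemma}\label{l.orbit}
Let $O$ be a simply connected complex manifold containing a compact curve. Let a connected complex Lie group with Lie algebra $\fh$ act transitively on $O$. Suppose that a non-empty connected open subset of $O$ is identified with an open subset of $X^\circ$ in such a way that all vector fields induced by $\fh$ extend to $X$. Then
$$X\cong\Proj\bigoplus_{m\geq0}H^0(O,K_O^{-m}).$$
\end{lemma}

\begin{proof}
The simply connected group with Lie algebra $\fh$ acts on $O$ and on $X$. The points of $X^\circ$ at which $\fh$ spans the tangent space form a Zariski open subset $O'$, which is a single orbit. As the isotropy groups of $O$ are connected, we get a covering $O\to O'$. Hence $O'$ contains a compact curve.

Every non-zero effective divisor on $X$ is ample by Proposition \ref{p.basic} (i), so $X\setminus O'$ has codimension at least 2. By Proposition \ref{p.basic} (ii), $O'$ is simply connected and $O\cong O'$. The claim follows because $X$ is normal and $-K_X$ is ample.
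\end{proof}

\section{Examples of degenerations with isolated singularities}\label{s.ex}

\subsection{Cones}

Let $(Y,L)$ be a nonsingular polarized limit of hyperplane sections $Y_t\subset S$. Then $-K_Y=(r-1)L$ is ample. By Kodaira vanishing, the rings $R(Y_t)$ form a flat family with special member $R(Y)$. The cone over $Y$ is a Fano variety with canonical singularities. By Kawamata--Viehweg vanishing, the non-negative powers of its polarization have no higher cohomology.

\begin{proposition}\label{p.excone}
The cone $X$ over $Y$ is the central fiber of a polarized degeneration of $S$. If it is a local complete intersection, then $S$ is a projective space or a hyperquadric.
\end{proposition}

\begin{proof}
Let $f$ be the equation of $Y_t\subset S$, so that $R(Y_t)=R(S)/(f)$. As $s\in\C$ varies, the varieties $\Proj R(S)[z]/(f-sz)$ form a polarized degeneration of $S$ to the cone over $Y_t$. Embed all these varieties by a fixed large power of the polarization. The Hilbert points of the cones over $Y_t$ then lie in the closure of the orbit of $[S]$, and hence so does $[X]$. Choose a curve through $[X]$ whose general point is in this orbit. Since $H^2(X,\sO_X)=0$, the line bundle $L$ extends over an \'etale neighborhood. On the nearby fibers it is $\sO(1)$, by its degree.

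Being a local complete intersection is an open condition in a flat family. If it holds for $R(Y)$, it holds for a general $R(Y_t)$, and therefore for $R(S)$. Then $S$ is a complete intersection in its minimal embedding. Since $S$ has non-zero vector fields, its degree is at most 2.
\end{proof}

\subsection{Presymplectic Grassmannians}\label{e.symp}

Fix $2\leq k<\ell$. Let $\omega$ be a skew form on $\C^{2\ell}$ of rank $\rho\geq2k$, with null space $N$. The isotropic $k$-planes $U$ form the zero scheme $\Gr_\omega\subset\Gr(k,2\ell)$ of a section of $\wedge^2U^*$. The open subset
$$O_\omega=\{U\in\Gr_\omega\mid U\cap N=0\}$$
is a vector bundle over $\IG(k,\rho)$. It is simply connected, it is homogeneous under the linear automorphisms of $\omega$, and it has the same dimension $n$ as $\IG(k,2\ell)$.

A parameter count shows that the locus $\dim(U\cap N)=j$, when non-empty, has dimension
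$$n-j(\rho-2k)-\tfrac12j(3j+1).$$
The differential of the defining section at $U$ has cokernel $\wedge^2(U\cap N)^*$. Thus $\Gr_\omega$ is an irreducible normal local complete intersection, singular exactly where $j\geq2$. The complement of $O_\omega$ has codimension at least 2, and the anticanonical bundle $\sO(2\ell-k+1)$ is ample. Perturbing $\omega$ exhibits $\Gr_\omega$ as the central fiber of a polarized degeneration of $\IG(k,2\ell)$. As $\dim N$ is even, we obtain the following.

\begin{lemma}\label{l.symp}
The variety $\Gr_\omega$ has at most isolated singularities if and only if either $N=0$, or $\dim N=k=2$. In the second case its only singularity is a node at $U=N$.
\end{lemma}

\subsection{Hyperplane sections of the Cayley plane}\label{e.Cayley}

The dual variety of $\BO\BP^2\subset\BP^{26}$ is a cubic hypersurface. The hyperplanes outside it form one $E_6$-orbit, and they cut out $F_4/P_4$ (cf. \cite{LM}). As the dual variety is a hypersurface, a general tangent hyperplane cuts out a variety with exactly one node. This gives (C2). By Proposition \ref{p.excone}, neither (C1) nor (C2) is of type (B).

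\section{Euler vector fields and cones}\label{s.cone}

We need the following form of the main result of \cite{Ho}.

\begin{theorem}[\cite{Ho}, Theorem 1.1]\label{t.Horing}
Let $L$ be an ample line bundle on a normal projective variety $X$ of dimension $n$, with $(X,L)\not\cong(\BP^n,\sO(1))$. Then $\Omega_X\otimes L$ is generically nef with respect to $L$. In particular, $c_1(\sG)\cdot L^{n-1}\leq0$ for every subsheaf $\sG\subset T_X\otimes L^{-1}$.
\end{theorem}

A one-pointed stable map of genus 0 and of degree 1 with respect to an ample line bundle has domain $\BP^1$ and no automorphisms. Hence pointed lines have a projective fine moduli space, also in the relative setting. We use this here and in Section \ref{s.vmrt}.

\begin{theorem}\label{t.cone}
Let $L$ be an ample line bundle on a normal projective variety $X$ whose nonsingular locus $X^\circ$ is simply connected. If the lines through a point $y$ cover $X$, then $(X,L)$ is a cone with vertex $y$.
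\end{theorem}

\begin{proof}
We may assume that $(X,L)\not\cong(\BP^n,\sO(1))$. Choose an $(n-1)$-dimensional complete family of lines pointed at $y$ which covers $X$, and normalize its base $M$. We obtain a $\BP^1$-bundle $p:U\to M$ with a section $E$, and a generically finite surjective morphism $\mu:U\to X$ with $\mu(E)=y$. Put $\sE=p_*\mu^*L$ and fix a basis of the fiber of $L$ at $y$. Restriction to $E$ gives a surjection $\sE\to\sO_M$. Contraction with it defines a derivation $\partial$ of degree $-1$ of the ring
$$\bigoplus_{m\geq0}H^0(U,\mu^*L^m)=\bigoplus_{m\geq0}H^0(M,\Sym^m\sE).$$
Geometrically, $\partial$ lifts the Euler vector field along the fibers of $p$ centered at $E$, twisted by $\mu^*L^{-1}$. The ring contains $R(X)$, and
\begin{equation}\label{e.value}
\partial^mf=m!\,f(y)\quad\text{for } f\in H^0(X,L^m).
\end{equation}

We claim that $\partial$ preserves $R(X)$. Let $\sD$ be the vector bundle on $X^\circ$ whose sections are the vector fields of degree $-1$ on the $\C^\times$-bundle associated with $L^{-1}$. It is the twisted Atiyah extension
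$$0\to L^{-1}\to\sD\to T_{X^\circ}\otimes L^{-1}\to0.$$
By Theorem \ref{t.Horing}, all subsheaves of $\sD$ have non-positive degree. The derivation $\partial$ induces a section $\theta$ of $\mu^*\sD$, and it suffices to show that $\theta$ comes from $X^\circ$.

Let $\nu:X'\to X$ be the normalization of $X$ in a Galois closure of $\C(U)$, with Galois group $\Gamma$. Through the Stein factorization of $\mu$, we view $\theta$ as a section of $\nu^*\sD$ over $\nu^{-1}(X^\circ)$. Let $W$ be the complex vector space spanned by its $\Gamma$-translates. By Galois descent, $W$ generically spans $\nu^*\sG$ for a saturated subsheaf $\sG\subset\sD$, say of rank $c$. Let $X^*\subset X^\circ$ be the open set on which $\sG$ is a subbundle. Its complement in $X$ has codimension at least 2.

Choose generically independent $\theta_1,\dots,\theta_c\in W$. Their wedge product is a non-zero section of $\nu^*\det\sG$, which has non-positive degree. So it has no zeros on $\nu^{-1}(X^*)$, and the $\theta_i$ form a frame of $\nu^*\sG$ there. Regular functions on $\nu^{-1}(X^*)$ are constant. Thus the $\theta_i$ form a basis of $W$, and evaluation
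$$W\longrightarrow\sG_{\nu(x')}$$
to the fiber is an isomorphism at every $x'\in\nu^{-1}(X^*)$. It follows that the stabilizer of $x'$ in $\Gamma$ acts trivially on $W$. These stabilizers generate a normal subgroup $\Gamma_0$, and $X'/\Gamma_0\to X$ is \'etale over $X^*$. Since $X^*$ is simply connected, $\Gamma_0=\Gamma$. Therefore $\theta$ is $\Gamma$-invariant, which proves the claim.

Take $m>0$ and $f\in H^0(X,L^m)$ with $f(y)=1$. By the claim and \eqref{e.value}, $z=\partial^{m-1}f/m!$ lies in $H^0(X,L)$ and satisfies $\partial z=1$. As $\partial$ is locally nilpotent, Taylor expansion in $z$ gives $R(X)=R'[z]$ with $R'=R(X)\cap\Ker\partial$. The ring $R'$ is normal, so it is the section ring of the divisor $(z=0)$. By \eqref{e.value}, its elements of positive degree vanish at $y$. Thus $y$ is the vertex.
\end{proof}

\begin{corollary}\label{c.cone}
Let $X$ be as in Section \ref{s.basic}. Either $X$ is of type (B), or every line through a general point of $X$ is contained in $X^\circ$.
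\end{corollary}

\begin{proof}
The union of the lines through a given point is closed, and there are finitely many singular points. If the second alternative fails, the lines through one singular point $y$ cover $X$. By Proposition \ref{p.basic} (ii) and Theorem \ref{t.cone}, $X$ is the cone over a divisor $Y=(z=0)$ in $|L|$.

Since $X\setminus\{y\}$ is a line bundle over $Y$ and has at most isolated singularities, $Y$ is nonsingular. By adjunction, $-K_Y=(r-1)L|_Y$. So $X$ is a Fano variety with canonical singularities and $H^1(X,L)=0$. Hence $z$ extends to a section of $\sL$. Its zero scheme is smooth over a neighborhood of $0$, as required.
\end{proof}

\section{VMRT of the central fiber}\label{s.vmrt}

In this section, $S$ is as in Main Theorem and is neither a projective space nor a hyperquadric. In particular $n\geq5$. We assume that all lines through a general point of $X$ lie in $X^\circ$.

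Let $Z\subset\BP V$ be the variety of lines through a point of $S$, where $V$ is the span of their tangent directions. It is nonsingular and linearly normal. We denote its affine cone by $\hat Z$. By \cite{LM}, it has one of the following forms.
\begin{enumerate}
\item[(a)] $P$ corresponds to a long root, and $Z$ is an irreducible Hermitian symmetric space.
\item[(b)] $P$ corresponds to a long root, and $Z$ is a product of two or three irreducible Hermitian symmetric spaces, embedded by $\sO(1,\dots,1)$.
\item[(c)] $S=F_4/P_2$ (a long root), and $Z=\BP^1\times\BP^2$ is embedded by $\sO(1,2)$.
\item[(d)] $S=\IG(k,2\ell)$ with $2\leq k<\ell$. Here $V=(A\otimes Q)\oplus\Sym^2A$, where $\dim A=k$ and $\dim Q=m=2\ell-2k$, and $\hat Z$ is the closure of $\{a\otimes q+a^2\}$. Thus $Z$ is the blow-up of $\BP(A\oplus Q)$ along $\BP Q$.
\item[(e)] $S=F_4/P_4$, and $Z\subset\BP^{14}$ is a nonsingular hyperplane section of the spinor tenfold $\BS_5$.
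\end{enumerate}
In (a)--(c), $V=\fg_{-1}$ for the grading of $\fg$ defined by $P$, and $\aut(\hat Z)=\fg_0$. In (d) and (e), $\dim V=n$.

Fix a general point $x\in X$ and a section $\sigma$ of $\pi$ through $x$. Let $\sZ\to\Delta$ be the projective family whose fiber $Z_t$ parametrizes the lines in $X_t$ pointed at $\sigma(t)$. Let $\psi$ be the cotangent line bundle at the marked point.

The lines through $x$ lie in $X^\circ$ and are free (\cite{Kol}, II.3). So $\sZ\to\Delta$ is smooth near $0$. For $t\neq0$ we have $(Z_t,\psi)\cong(Z,\sO(1))$, and in particular $Z_0$ is connected. On a resolution of $X$ which is an isomorphism over $X^\circ$, these lines belong to a family of minimal rational curves. By Kebekus (\cite{Ke}, Theorems 3.3 and 3.4), they are immersed at the marked point, and the tangent map
$$\tau:Z_0\to\BP T_x(X)$$
is a finite morphism. Therefore $\psi=\tau^*\sO(1)$ is ample on $Z_0$. The image $\sC_x=\tau(Z_0)$ is the VMRT at $x$.

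\subsection{Rigidity of the variety of lines}

The first lemma below is standard (cf. \cite{BSW}, Lemma 1.4.5). The dimension count in the second is of the kind used in \cite{Oc}. We measure curve classes by their degrees with respect to a fixed finite set of line bundles. For a closed subset $W$, let $\NE(W)$ be the cone generated by the classes of the curves in $W$.

\begin{lemma}\label{l.ruled}
On a projective scheme, consider a proper family of irreducible rational curves of class $\lambda$. Suppose that every point of a curve $C$ is joined to a closed subset $W$ by a chain of bounded length of members of the family. Then $[C]\in\NE(W)+\R\lambda$.
\end{lemma}

\begin{proof}
By induction, we may assume that the chains have length one. After a base change, the members of the family joining $C$ to $W$ give a ruled surface with two sections. One section maps onto $C$ and the other maps into $W$. Their difference is numerically a multiple of the fiber.
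\end{proof}

\begin{lemma}\label{l.nef}
Let $\sY$ be an irreducible variety, projective and flat over $\Delta$, with line bundles $h_1,\dots,h_s$ whose sum is relatively ample. For $t\neq0$, suppose that $Y_t$ is a product $M_1\times\dots\times M_s$ of irreducible Hermitian symmetric spaces, and that $h_i$ is the pull-back of the ample generator of $\Pic(M_i)$. Then each $h_i$ is nef on $Y_0$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the class of a line in $M_i$. It has degree 1 with respect to $\sum h_j$, so the rational curves of this class in $Y_0$ form a proper family. Let $\sF_i\subset\sY\times_\Delta\sY$ be the closure of the set of pairs of points of $Y_t$, $t\neq0$, which differ only in the $i$-th coordinate. All fibers of the first projection of $\sF_i$ have dimension at least $\dim M_i$. The two points of any pair in $\sF_i$ are joined by a chain of at most $\dim M_i$ rational curves of class $\lambda_i$.

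Suppose that $h_s\cdot C<0$ for a curve $C\subset Y_0$. Put $W_0=C$. Inductively, let $I_i\subset\sF_i$ be the inverse image of $W_{i-1}$ under the first projection, and let $W_i$ be the image of $I_i$ under the second. By Lemma \ref{l.ruled},
$$\NE(W_{i-1})\subset\R_{\geq0}[C]+\R\lambda_1+\dots+\R\lambda_{i-1}.$$
Intersecting with $h_s$ and $h_i$ shows that $\lambda_i$ is not in this cone, for any $i\leq s$.

A curve in a fiber of $I_i\to W_i$ would give a curve in $W_{i-1}$ whose points are all joined to one point by chains of class $\lambda_i$. By Lemma \ref{l.ruled}, its class would be a positive multiple of $\lambda_i$. So $I_i\to W_i$ is finite, and $\dim W_i\geq\dim W_{i-1}+\dim M_i$. This gives $\dim W_s>\dim Y_0$, a contradiction. The other $h_i$ are treated by renumbering.
\end{proof}

\begin{proposition}\label{p.Z}
We have $(Z_0,\psi)\cong(Z,\sO(1))$.
\end{proposition}

\begin{proof}
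Since $H^1(Z,\sO)=H^2(Z,\sO)=0$, we may identify the Picard groups of the fibers and extend their elements to $\sZ$.

Case (a) follows from the rigidity of irreducible Hermitian symmetric spaces \cite{HM98}.

In case (b), the generators $h_i$ are nef on $Z_0$ by Lemma \ref{l.nef}, and their sum is ample. Hence $Z_0$ is Fano. A product of irreducible Hermitian symmetric spaces is rigid under Fano deformation, by \cite{Li} and \cite{HM98} (see also the introduction of \cite{FL}). So $\sZ\to\Delta$ is locally trivial.

In case (c), write $\psi=h_1+2h_2$, where $h_1$ comes from $\BP^1$ and $h_2$ from $\BP^2$. The nef value of a polarization is locally constant in a smooth family \cite{Wi}. Thus $h_2=K_{Z_0}+2\psi$ is nef. By the base point free theorem, it is the pull-back of an ample line bundle under a contraction $q:Z_0\to B$. From $h_2^3=0$, $h_2^2\psi=1$, $h^0(h_2)\geq3$ and Theorem \ref{t.Fujita}, we get $B=\BP^2$.

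Multiplication by $h_2$ is injective on $H^2(Z_0,\R)$, so no divisor is contracted to a point. The general fiber of $q$ is $(\BP^1,\sO(1))$. By Lemma 2.12 of \cite{Fj87}, $Z_0$ is the projectivization of the rank 2 bundle $F=q_*\sO(h_1)$. The relation $h_1^2=0$ gives $c_1(F)=c_2(F)=0$. Moreover $F(2)$ is ample, and $H^0(F)\neq0$ by semicontinuity.

Let $a\geq0$ be maximal with $H^0(F(-a))\neq0$. A non-zero section of $F(-a)$ has a finite zero scheme of length $a^2$. If $a>0$, the restriction of $F$ to a general line through one of the zeros has a quotient of degree at most $-2$. This contradicts the ampleness of $F(2)$. Hence $a=0$, and $F$ is an extension of $\sO$ by $\sO$. So $F$ is trivial.

In case (d), let $H$ and $h$ be the hyperplane classes of $\BP(A\oplus Q)$ and $\BP A$. Then
$$\psi=H+h,\qquad -K_Z=(m+1)H+(k-1)h.$$
The exceptional divisor $\BP A\times\BP Q$ has class $H-h$. Let $E_0\subset Z_0$ be its limit. By Lemma \ref{l.nef}, $H$ and $h$ are nef on $E_0$. Let $\lambda$ be the class of a line in a fiber of $Z\to\BP A$. Since $\psi\cdot\lambda=1$, the limits of these lines form a proper family covering $Z_0$. Each of them meets $E_0$, as $E_0\cdot\lambda=1$. Because $h\cdot\lambda=0$, Lemma \ref{l.ruled} shows that $h$ is nef on $Z_0$. Then $H=h+E_0$ is nef as well, and $Z_0$ is Fano.

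Put $d=k+m-1$. We have $H^d=1$, $h^k=0$ and $h^{k-1}H^m=1$. By semicontinuity and Theorem \ref{t.Fujita}, the contractions defined by $H$ and $h$ have targets $\BP^d$ and $\BP^{k-1}$. The morphism $Z_0\to\BP^d\times\BP^{k-1}$ is finite and is birational onto its image. Multiplication by the equation of $E_0$ embeds $H^0(h)$ in $H^0(H)$. So the image is the graph of a linear projection, which is $Z$. Since $Z$ is normal, $Z_0\cong Z$.

In case (e), $Z_0$ is a Fano ninefold with Picard group $\Z\psi$, of index 7 and degree 12. By Mukai's classification (\cite{Mu}, \cite{Me}), it is a hyperplane section of $\BS_5$. All nonsingular hyperplane sections of $\BS_5$ are projectively equivalent.
\end{proof}

\subsection{The tangent map}

Let $D\subset T_{X^\circ}$ be the saturated subsheaf whose fiber at a general point $x$ is spanned by $\sC_x$. By Proposition \ref{p.Z}, the tangent map is induced by a linear surjection $V\to D_x$ sending $\hat Z$ onto $\hat\sC_x$.

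\begin{lemma}\label{l.bracket}
The iterated brackets of $D$ span the tangent space at a general point.
\end{lemma}

\begin{proof}
Otherwise they generate a foliation $\sG$ of corank $q>0$. As $\dim\sC_x\geq1$, we have $q<n-1$. A general line avoids the set of codimension at least 2 where $\sG$ is not a subbundle (\cite{Kol}, II.3.7), and it is tangent to $\sG$. The Bott connection shows that $T/\sG$ has degree 0 on this line. By Proposition \ref{p.basic} (i), $\det(T/\sG)$ is trivial. This produces a non-zero $q$-form on $X^\circ$, contradicting Proposition \ref{p.basic} (iii).
\end{proof}

Let $\fm(Z)$ be the graded Lie algebra generated by $V$ subject to the relations $[u,v]=0$ for $0\neq u\in\hat Z$ and $v\in T_u(\hat Z)$. The following fact underlies \cite{HM02} and \cite{HM05}. We include its proof.

\begin{lemma}\label{l.symbol}
In cases (a)--(c), $\fm(Z)\cong\fg_-:=\bigoplus_{i<0}\fg_i$. In cases (d) and (e), $\fm(Z)=V$. In all cases, $\dim\fm(Z)=n$.
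\end{lemma}

\begin{proof}
In (a)--(c), let $\alpha$ be the long simple root defining $P$. The relations hold in $\fg_-$, since $({\rm ad}\,e_{-\alpha})^2\fg_0=0$. The algebra $\fg_-$ is generated by $V$, and its minimal relations are given by $H_2(\fg_-)$. By Kostant's theorem \cite{Kos}, this $\fg_0$-module is generated by the vectors $e_{-\alpha}\wedge e_{-s_\alpha\beta}$, where $\beta$ runs over the simple roots adjacent to $\alpha$. Since $\alpha$ is long, $s_\alpha\beta=\alpha+\beta$. So these vectors are among the defining relations of $\fm(Z)$.

In (d), the span of the bivectors $u\wedge v$ is a ${\rm GL}(A)\times{\rm GL}(Q)$-submodule of $\wedge^2V$. Take $u=a\otimes q+a^2$, and take $v=a\otimes q'$ or $v=a'\otimes q+2aa'$. The components of degree 2 in $Q$ span $\wedge^2(A\otimes Q)$. Those of degree 0 span the irreducible module $\wedge^2\Sym^2A$. Those of degree 1 are
$$(a^2\otimes a)\otimes q'\quad\text{and}\quad(a^2\otimes a'-2aa'\otimes a)\otimes q,$$
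and they generate both irreducible summands of $(\Sym^2A\otimes A)\otimes Q$. So the span is $\wedge^2V$.

In (e), we use the fact that the tangent lines of a nonsingular non-degenerate $Z\subset\BP V$ span $\wedge^2V$ whenever $2(\dim Z+1)>\dim V$ (\cite{Hw}, Proposition 2.6).
\end{proof}

\begin{proposition}\label{p.vmrt}
For general $x\in X$, the variety $\sC_x\subset\BP D_x$ is projectively equivalent to $Z\subset\BP V$, and the symbol algebra of $D$ at $x$ is $\fm(Z)$. In cases (d) and (e), $D=T_{X^\circ}$.
\end{proposition}

\begin{proof}
The symbol algebra $\fm_x$ is the graded Lie algebra associated with the filtration of $T_x(X)$ by iterated brackets of $D$. It is generated by $D_x$, and it has dimension $n$ by Lemma \ref{l.bracket}. The bracket $\wedge^2D_x\to T_x(X)/D_x$ vanishes on the tangent lines of $\sC_x$ (\cite{HM98}; \cite{Hw}, Proposition 2.4). Hence $V\to D_x$ extends to a surjection $\fm(Z)\to\fm_x$. It is an isomorphism by Lemma \ref{l.symbol}.
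\end{proof}

\section{Prolongation and proof of Main Theorem}\label{s.proof}

We use three results on the local geometry of VMRT. Write $\sC\subset\BP T(X^\circ)$ for the closure of the union of the general $\sC_x$. Write $\aut(\sC,x)$ for the Lie algebra of germs at $x$ of holomorphic vector fields preserving $\sC$. The identity component of $\Aut(X)$ sends lines to lines, so $H^0(X,T_X)\subset\aut(\sC,x)$.

The first result combines Tanaka's bound on infinitesimal automorphisms (\cite{Ta}, Theorem 8.4) with Yamaguchi's computation of the prolongation (\cite{Ya}, Theorem 5.2).

\begin{theorem}\label{t.Tanaka}
Let $\fg$ be graded by a long simple root, with $G/P$ not a projective space. Then the prolongation of $(\fg_-,\fg_0)$ is $\fg$. Consequently, a distribution with symbol algebra $\fg_-$ on a connected complex manifold, together with a reduction of its graded frame bundle to a group with Lie algebra $\fg_0$, has at most $\dim\fg$ linearly independent infinitesimal automorphisms.
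\end{theorem}

The second is taken from \cite{FH}. Part (i) follows from Theorem 2.3 there (which is due to \cite{HM05}) together with Proposition 5.10 and Corollary 5.13. Part (ii) is Propositions 3.9, 3.10 and 8.4.

\begin{theorem}\label{t.FH}
Let $Z\subsetneq\BP V$ be irreducible, nonsingular and non-degenerate. Let $\sC$ be a cone structure with general fiber $Z\subset\BP V$, and let $x$ be a general point.
\begin{enumerate}
\item[(i)] We have $\dim\aut(\sC,x)\leq\dim V+\dim\aut(\hat Z)+\dim\aut(\hat Z)^{(1)}$. If equality holds, then $\aut(\sC,x)$ contains an Euler vector field and $\sC$ is locally flat.
\item[(ii)] In case (e), this bound is $15+31+7=53$. The total space $O$ of the dual spinor bundle on $\Q^7$ carries a locally flat cone structure with fiber $Z$, which is invariant under a transitive action of a connected Lie group.
\end{enumerate}
\end{theorem}

The third is the main theorem of \cite{HL}, in the notation of Section \ref{e.symp}.

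\begin{theorem}\label{t.HL}
Suppose that a projective manifold has a family of minimal rational curves whose VMRT at a general point is projectively equivalent to that of $\IG(k,2\ell)$, $2\leq k<\ell$. Then a general member has a neighborhood biholomorphic to a neighborhood of a general line in $O_\omega$, for a skew form $\omega$ on $\C^{2\ell}$ of rank at least $2k$.
\end{theorem}

\begin{proof}[Proof of Main Theorem]
All the listed varieties occur, by Section \ref{s.ex}. For projective spaces and hyperquadrics, the classification follows from semicontinuity and Theorem \ref{t.Fujita}. For the other spaces, assume that $X$ is not of type (A) or (B). By Corollary \ref{c.cone}, the results of Section \ref{s.vmrt} apply. By Proposition \ref{p.jump},
\begin{equation}\label{e.jump}
\dim\fg+1\leq h^0(X,T_X)\leq\dim\aut(\sC,x).
\end{equation}

Consider cases (a)--(c). By Proposition \ref{p.vmrt}, $D$ has symbol algebra $\fg_-$ on an open subset of $X$. The isomorphisms $V\to D_x$ sending $\hat Z$ to $\hat\sC_x$ reduce its graded frame bundle to $\Aut(\hat Z)$, whose Lie algebra is $\fg_0$. Vector fields on $X$ preserve this structure. So Theorem \ref{t.Tanaka} contradicts \eqref{e.jump}.

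In case (e), $\dim\fg=52$. By \eqref{e.jump} and Theorem \ref{t.FH}, $H^0(X,T_X)=\aut(\sC,x)$ has dimension 53, and $\sC$ is locally flat. Thus $\sC$ is locally equivalent to the cone structure on the manifold $O$ of Theorem \ref{t.FH} (ii), and its local infinitesimal automorphisms extend to $X$. Since $O$ is simply connected and contains $\Q^7$, Lemma \ref{l.orbit} determines $X$ up to isomorphism. The variety (C2) satisfies all our assumptions, by Section \ref{e.Cayley}. Hence $X$ is this variety.

In case (d), apply Theorem \ref{t.HL} to a resolution of $X$. Let $X^*$ be the union of the lines in a dense Zariski open subset of the family for which the conclusion holds. As these lines are free, $X^*$ is Zariski open in $X^\circ$. It meets every divisor by Proposition \ref{p.basic} (i), so it is simply connected by Proposition \ref{p.basic} (ii).

A biholomorphism given by Theorem \ref{t.HL} matches the small deformations of the two lines. Since $Z$ is irreducible, it sends $\sC$ to the VMRT structure of $O_\omega$. On $O_\omega$, the sheaf of infinitesimal automorphisms of this structure has stalks of constant finite dimension, by homogeneity and Theorem \ref{t.FH} (i). By the identity theorem, it is locally constant. So the corresponding sheaf on $X^*$ is locally constant, hence constant.

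Every element of $\aut(\sC,x)$ therefore extends to $X^*$, and then to $X$ by normality. By Lemma \ref{l.orbit} and Section \ref{e.symp},
$$X\cong\Proj\bigoplus_{j\geq0}H^0(O_\omega,K_{O_\omega}^{-j})\cong\Gr_\omega.$$
Since $X\not\cong S$ and $X$ has isolated singularities, Lemma \ref{l.symp} shows that it is of type (C1).
\end{proof}

\section{Application to nodal degenerations}\label{s.app}

In the following statement, no assumption is made on the limit of $\sO(1)$.

\begin{corollary}\label{c.lci}
Let $S$ be as in Main Theorem. Let $\sX\to\Delta$ be a flat projective morphism with $X_t\cong S$ for $t\neq0$. Suppose that $X_0$ is singular and has only isolated complete intersection singularities. Then $S$ is a hyperquadric, $\IG(2,2\ell)$ or $F_4/P_4$, and $X_0$ is respectively a hyperquadric of corank 1, the variety (C1) or the variety (C2). In each case, the singular locus is a single node.
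\end{corollary}

\begin{proof}
The fiber $X_0$ is normal by Serre's criterion. The total space is a local complete intersection of dimension at least 4 with isolated singularities, so it is locally factorial (\cite{Gr}, XI, 3.14). By Tsen's theorem, $\sO(1)$ is defined on the generic fiber. It therefore extends to a line bundle $\sL$ on $\sX$.

The fibers are irreducible and $\Pic(S)\cong\Z$. Hence any relatively ample line bundle is a positive power of $\sL$, up to a line bundle from $\Delta$. So the degeneration is polarized, and Main Theorem applies. By Proposition \ref{p.excone}, a singular fiber of type (B) can occur only when $S$ is a hyperquadric.
\end{proof}

When the hyperplane sections of $S$ are known to be rigid, type (B) consists of a single variety.

\begin{corollary}\label{c.unique}
Let $S$ be one of
$$\Gr(2,m)\ (m\geq5),\quad \BS_5,\quad \BO\BP^2,\quad \IG(3,6),\quad \Gr(3,6),\quad \BS_6,\quad E_7/P_7.$$
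Then $S$ has exactly one singular normal polarized limit with isolated singularities, namely the cone over its nonsingular hyperplane section.
\end{corollary}

\begin{proof}
For each of these spaces, the nonsingular hyperplane sections are projectively equivalent, and they have no other nonsingular projective limit. For $\Gr(2,m)$ and $\BO\BP^2$, this is proved in \cite{HM05} and \cite{HL}. For $\BS_5$, it follows from Mukai's classification as in Proposition \ref{p.Z}. For the last four spaces, it is the main theorem of \cite{CFL}. Now apply Main Theorem.
\end{proof}

\begin{thebibliography}{HM05}

\bibitem[Ba]{Ba} B\u{a}descu, L.: Normal projective degenerations of rational and ruled surfaces. J. reine angew. Math. {\bf 367} (1986) 76--89

\bibitem[BSW]{BSW} Beltrametti, M. C., Sommese, A. J. and Wi\'sniewski, J. A.: Results on varieties with many lines and their applications to adjunction theory. In: Complex algebraic varieties, Lecture Notes in Math. {\bf 1507} (1992) 16--38

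\bibitem[CU]{CU} Canedo, M. and Urz\'ua, G.: Degenerations of the complex projective plane with only rational singularities. arXiv:2607.19348

\bibitem[CFL]{CFL} Chen, Y., Fu, B. and Li, Q.: Rigidity of projective symmetric manifolds of Picard number 1 associated to composition algebras. arXiv:2212.02799

\bibitem[DLT]{DLT} DeVleming, K., Li, J. and Torres, S.: Weighted projective degenerations of $\BP^n$. arXiv:2606.21660

\bibitem[FH]{FH} Fu, B. and Hwang, J.-M.: Classification of non-degenerate projective varieties with non-zero prolongation and application to target rigidity. Invent. math. {\bf 189} (2012) 457--513. (Statement numbers refer to the arXiv version.)

\bibitem[FL]{FL} Fu, B. and Li, Q.: Rigidity of wonderful group compactifications under Fano deformations. arXiv:2007.00275

\bibitem[Fj87]{Fj87} Fujita, T.: On polarized manifolds whose adjoint bundles are not semipositive. Adv. Stud. Pure Math. {\bf 10} (1987) 167--178

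\bibitem[Fj90]{Fj90} Fujita, T.: {\em Classification theories of polarized varieties}. London Math. Soc. Lecture Note Ser. 155, Cambridge University Press, 1990

\bibitem[GM]{GM} Goresky, M. and MacPherson, R.: {\em Stratified Morse theory}. Springer, 1988

\bibitem[Gr]{Gr} Grothendieck, A.: {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}. North-Holland, 1968

\bibitem[HaP]{HaP} Hacking, P. and Prokhorov, Y.: Smoothable del Pezzo surfaces with quotient singularities. Compos. Math. {\bf 146} (2010) 169--192

\bibitem[Ho]{Ho} H\"oring, A.: Twisted cotangent sheaves and a Kobayashi--Ochiai theorem for foliations. Ann. Inst. Fourier {\bf 64} (2014) 2465--2480

\bibitem[HoP]{HoP} H\"oring, A. and Peternell, T.: Klt degenerations of projective spaces. arXiv:2403.05250

\bibitem[Hw]{Hw} Hwang, J.-M.: Geometry of minimal rational curves on Fano manifolds. ICTP Lect. Notes {\bf 6} (2001) 335--393

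\bibitem[HL]{HL} Hwang, J.-M. and Li, Q.: Characterizing symplectic Grassmannians by varieties of minimal rational tangents. J. Differential Geom. {\bf 119} (2021) 309--381

\bibitem[HM98]{HM98} Hwang, J.-M. and Mok, N.: Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation. Invent. math. {\bf 131} (1998) 393--418

\bibitem[HM02]{HM02} Hwang, J.-M. and Mok, N.: Deformation rigidity of the rational homogeneous space associated to a long simple root. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 35} (2002) 173--184

\bibitem[HM04]{HM04} Hwang, J.-M. and Mok, N.: Deformation rigidity of the 20-dimensional $F_4$-homogeneous space associated to a short root. In: Algebraic transformation groups and algebraic varieties, Encyclopaedia Math. Sci. {\bf 132} (2004) 37--58

\bibitem[HM05]{HM05} Hwang, J.-M. and Mok, N.: Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation. Invent. math. {\bf 160} (2005) 591--645

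\bibitem[Ke]{Ke} Kebekus, S.: Families of singular rational curves. J. Algebraic Geom. {\bf 11} (2002) 245--256

\bibitem[Kol]{Kol} Koll\'ar, J.: {\em Rational curves on algebraic varieties}. Springer, 1996

\bibitem[Kos]{Kos} Kostant, B.: Lie algebra cohomology and the generalized Borel--Weil theorem. Ann. of Math. {\bf 74} (1961) 329--387

\bibitem[LM]{LM} Landsberg, J. M. and Manivel, L.: On the projective geometry of rational homogeneous varieties. Comment. Math. Helv. {\bf 78} (2003) 65--100

\bibitem[Li]{Li} Li, Q.: Deformation of the product of complex Fano manifolds. C. R. Math. Acad. Sci. Paris {\bf 356} (2018) 538--541

\bibitem[Ma]{Ma} Manetti, M.: Normal degenerations of the complex projective plane. J. reine angew. Math. {\bf 419} (1991) 89--118

\bibitem[Me]{Me} Mella, M.: Existence of good divisors on Mukai varieties. J. Algebraic Geom. {\bf 8} (1999) 197--206

\bibitem[Mu]{Mu} Mukai, S.: Biregular classification of Fano 3-folds and Fano manifolds of coindex 3. Proc. Nat. Acad. Sci. U.S.A. {\bf 86} (1989) 3000--3002

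\bibitem[Oc]{Oc} Occhetta, G.: A characterization of products of projective spaces. Canad. Math. Bull. {\bf 49} (2006) 270--280

\bibitem[PP]{PP} Pasquier, B. and Perrin, N.: Local rigidity of quasi-regular varieties. Math. Z. {\bf 265} (2010) 589--600

\bibitem[RS]{RS} Ravindra, G. V. and Srinivas, V.: The Grothendieck--Lefschetz theorem for normal projective varieties. J. Algebraic Geom. {\bf 15} (2006) 563--590

\bibitem[Ta]{Ta} Tanaka, N.: On differential systems, graded Lie algebras and pseudo-groups. J. Math. Kyoto Univ. {\bf 10} (1970) 1--82

\bibitem[Wa]{Wa} Wahl, J.: A cohomological characterization of $\BP^n$. Invent. math. {\bf 72} (1983) 315--322

\bibitem[Wi]{Wi} Wi\'sniewski, J. A.: On deformation of nef values. Duke Math. J. {\bf 64} (1991) 325--332

\bibitem[Ya]{Ya} Yamaguchi, K.: Differential systems associated with simple graded Lie algebras. Adv. Stud. Pure Math. {\bf 22} (1993) 413--494

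\end{thebibliography}
\end{document}
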